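\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\title{The size of approximate splitting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A block $B$ splits a set $Y$ with tolerance $K$ if $|Y\cap B|$ and $|Y\setminus B|$ differ by at most $K$. We show that $O((t/K)^{3/2}\log(en/t))$ blocks suffice to split all $t$-subsets of an $n$-set. This is polynomially better than the bound from independent random blocks, and it is $O(t\log(en/t))$ once $K\ge t^{1/3}$. We also show that the exponent $3/2$ is optimal when a fraction $\delta$ of the subsets may be missed. For $K$ somewhat above $\sqrt t$, small $\delta$ and large $n$, the minimum number of blocks is $\sqrt t\,K^{-3/2}\log(1/\delta)$ up to a factor $O(\log(t/K))$. The lower bound holds for arbitrary blocks and rests on an entropy version of the plank theorem. The construction also improves approximate recovery in threshold group testing. The size of exact splitting systems remains open.
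\end{abstract}

\section{Introduction}

Stinson \cite{stinson} introduced splitting systems in his study of Coppersmith's algorithm for discrete logarithms of low Hamming weight. We add two parameters to his definition, a tolerance and a fraction of exceptions.

\begin{definition}[approximate splitting system]
Let $X$ be an $n$-set. A block $B\subseteq X$ \emph{$K$-splits} $Y\subseteq X$ if $\bigl||Y\cap B|-|Y\setminus B|\bigr|\le K$. A family of blocks is an \emph{$(n,t,K,\delta)$-splitting system} if the fraction of $t$-subsets of $X$ that are $K$-split by none of its blocks is at most $\delta$. The minimum size of such a family is $M(n,t,K,\delta)$.
\end{definition}

For even $t$, Stinson's systems are the case $K=1$, $\delta=0$. Random blocks give $M(n,t,1,0)=O(t^{3/2}\log(en/t))$, and Coppersmith's cyclic intervals give $n/2$ \cite{stinson}. Chung, Matsumoto and Mazumdar \cite{cmm} recently proved a lower bound of order $t$ for $n\ge 2t$. They conjectured that linear growth in $t$ is correct, and asked whether some new construction can improve on the known upper bound.

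A tolerance already appears in the balancing problems of Alon, Bergmann, Coppersmith and Odlyzko \cite{abco} and of Alon, Kumar and Volk \cite{akv}. There the sets to be split are arbitrary or have size $n/2$, and the bounds are of order $n/K$. For $t\ll n$, the natural benchmark is a family of independent, uniformly random blocks. The union bound then gives
\begin{equation}\label{eq:random}
M(n,t,K,0)\lesssim
\begin{cases}
t^{3/2}K^{-1}\log(en/t), & K\le\sqrt t,\\
(t/K)^{2}\log(en/t), & K\ge\sqrt t.
\end{cases}
\end{equation}

This note shows that independent blocks are far from optimal: the right side of \eqref{eq:random} can be replaced by $(t/K)^{3/2}\log(en/t)$. It then proves a matching lower bound, up to one logarithm, for arbitrary families with $\delta>0$. In that setting the size grows with exponent $3/2$, not linearly.

We do not settle the exact problem. Our upper bound gains nothing at $K=1$, and our matching lower bound needs both $K>\sqrt t$ and $\delta>0$.

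\subsection{Connections to threshold group testing and 1-bit compressed sensing}

In threshold group testing with threshold $\lceil t/2\rceil$, an unknown $t$-set $Y$ is probed by blocks chosen in advance. The test $B$ is positive if $|Y\cap B|\ge t/2$. Equivalently, a binary vector of weight $t$ is observed through the signs of $\pm1$ measurements, with $\operatorname{sign}(0)=1$. Splitting is an obstacle to exact recovery in this model \cite{cmm}, and the best known designs use order $t^{3/2}\log(n/t)$ tests \cite{demarco,cmm}.

Suppose that $k$ errors are allowed. A random test separates two $t$-sets differing in $k$ points with probability of order $\sqrt{k/t}$. Independent tests therefore give the bound $O(t^{3/2}k^{-1/2}\log(en/t))$, as Gaussian measurements do \cite{jacques}. This is nearly linear in $t$ only when $k$ is nearly linear in $t$. Our construction uses a nearly linear number of tests for all $k\ge t^{2/3}$.

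\section{Main results}

The first theorem is the construction.

\begin{theorem}\label{thm:upper}
For integers $1\le K\le t/4$ and $t\le n$, and for $0<\delta<1$,
\[
M(n,t,K,\delta)=O\Bigl(\sqrt{t/K}\,\Bigl\lceil \frac{\ln(1/\delta)}{K}\Bigr\rceil\Bigr).
\]
In particular, $M(n,t,K,0)=O\bigl((t/K)^{3/2}\ln(en/t)\bigr)$.
\end{theorem}

The main theorem shows that no family of blocks does much better.

\begin{theorem}\label{thm:lower}
Let $n\ge 1000t^2$ and $\Lambda=\ln(1/\delta)$. Suppose that
\[
\sqrt{t\ln(t\Lambda)}\le K\le t/32
\qquad\text{and}\qquad
K\le\Lambda\le K\ln(n/t^2).
\]
Then
\[
M(n,t,K,\delta)\ge 10^{-7}\,\frac{\sqrt t\,\Lambda}{K^{3/2}\ln(t/K)}.
\]
\end{theorem}

In this range the two bounds agree up to a factor $O(\ln(t/K))$.

For $\delta=0$, the same proof determines the limit of the first-moment method. A random family $B_1,\dots,B_m$ has \emph{independent columns} if the vectors $(\mathbf 1[x\in B_i])_{i\le m}$, for $x\in X$, are independent with a common law. This law is arbitrary, so the blocks may depend on each other in any way. The family used for Theorem \ref{thm:upper} has independent columns.

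\begin{corollary}\label{cor:first}
Let $n\ge2t$ and $\sqrt{t\ln(4m)}\le K\le t/32$. Consider a random family of $m$ blocks with independent columns. If the expected number of $t$-sets that no block $K$-splits is at most $n$, then
\[
m\ge10^{-5}\,(t/K)^{3/2}\,\frac{\ln(n/t)}{\ln(t/K)}.
\]
\end{corollary}

The last result is the application to group testing. It holds for all pairs of sets, with no exceptions.

\begin{theorem}\label{thm:gt}
Let $1\le k\le t\le n$, where $t$ exceeds an absolute constant. There is a family of
\[
O\bigl((t^{3/2}k^{-3/4}+t\log t)\log n\bigr)
\]
tests with threshold $\lceil t/2\rceil$ such that any two $t$-sets $Y,Y'$ with the same outcomes satisfy $|Y\setminus Y'|<k$.
\end{theorem}

\subsection{Overview of the proof of Theorem \ref{thm:lower}}

We look for a distribution $\rho$ on $X$ that is close to uniform in relative entropy and under which every block has bias at least $\eps\asymp K/t$. A sample of $t$ points from $\rho$ is then usually split by no block. Since $\rho$ is close to uniform, such sets cannot be too rare. Lemma \ref{lem:entropy} provides $\rho$ at an entropy cost of $O(\eps^{3/2}\log(1/\eps))$ per block.

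To find $\rho$, we pass to tuples of $s\asymp1/\eps$ points, with $s$ odd. The imbalance of a block on a tuple is an odd integer, so it is never zero. It is also spread over a range of order $\sqrt s$. Lemma \ref{lem:odd} uses these two facts to reweight the tuples so that every mean imbalance is bounded away from zero. The cost is about $s^{-1/2}$ per block. It is shared among the $s$ points of a tuple, which gives $s^{-3/2}$.

The difficulty is that correcting one block may spoil the others. We handle this by minimizing relative entropy plus a sum of \emph{concave} penalties. If some mean is too small, we write the distribution as an average of two others in which that mean moves in opposite directions. The penalty of that block drops on average. By concavity, no other penalty rises on average, however the blocks overlap.

\subsection{Overview of the constructions}

Give each point a uniform label in $[0,1]$, and take the nested blocks cut out by a grid of thresholds near $1/2$. With $O(\sqrt{t/K})$ thresholds, this chain misses a given $t$-set with probability $e^{-\Omega(K)}$. Indeed, a miss requires either a large deviation of the median label or $K$ labels crowded into one grid step. Independent chains then give Theorem \ref{thm:upper}.

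\subsection{Comparison to earlier methods}

The lower bounds of Heged\H us \cite{hegedus}, Alon, Kumar and Volk \cite{akv}, and Chung, Matsumoto and Mazumdar \cite{cmm} use the polynomial method, which plays no role here. Obtaining a margin by optimizing a function with a kink is the idea of Bang's proof of the plank theorem \cite{bang}. Decomposing a measure while keeping track of the entropy spent is familiar from correlation rounding \cite{rt} and stochastic localization \cite{eldan}. The ingredients we add are the passage to odd tuples and the penalties localized at each dyadic scale. These produce the factor $s^{-1/2}$.

The chains are short, randomized versions of the intervals of Knuth \cite{knuth} and Coppersmith. In the language of extractors, a system with $\delta=0$ is a one-bit somewhere extractor for flat sources. Aggarwal et al.\ \cite{agors} showed that random functions are not optimal somewhere extractors when the min-entropy is very high. Theorem \ref{thm:upper} improves on \eqref{eq:random} for every ratio $n/t$.

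\section{Proof of Theorem \ref{thm:lower}}

\subsection{Preliminaries}

\subsubsection{Definitions and standard facts}

A block $B_i$ is identified with the function $\sigma_i$ that equals $1$ on $B_i$ and $-1$ elsewhere. Thus $B_i$ $K$-splits $Y$ exactly when $|\sum_{y\in Y}\sigma_i(y)|\le K$.

All distributions in this section are on finite sets. We write $D(\nu\|P)=\sum_\omega\nu(\omega)\ln(\nu(\omega)/P(\omega))$. This is nonnegative and convex in $\nu$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] If $\nu$ has marginals $\nu_1,\dots,\nu_s$, then $D(\nu\|\mu^{\otimes s})\ge\sum_jD(\nu_j\|\mu)$, with equality when $\nu$ is a product.
\item[(F2)] If $\nu'=(1+f)\nu$, then $D(\nu'\|\nu)\le\E_\nu f^2$.
\item[(F3)] If $Q(E)\ge1/2$, then $P(E)\ge\frac14e^{-2D(Q\|P)}$. This follows from $D(Q\|P)\ge Q(E)\ln(1/P(E))-\ln2$.
\item[(F4)] For $0<j<s$ and $p\in[0,1]$, Stirling's formula gives $\binom sjp^j(1-p)^{s-j}\le\sqrt{s/(2\pi j(s-j))}$.
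\item[(F5)] (Hoeffding) A sum of $t$ independent $\pm1$ variables deviates from its mean by at least $u$ in a given direction with probability at most $e^{-u^2/(2t)}$. For $\{0,1\}$ variables the bound is $e^{-2u^2/t}$.
\end{enumerate}

\subsubsection{Main technical lemmas}

Neither lemma assumes anything about the dependence among the $m$ functions.

\begin{lemma}[entropy plank lemma]\label{lem:entropy}
Let $\mu$ be a distribution on a finite set $X$, let $\sigma_1,\dots,\sigma_m:X\to\{-1,1\}$, and let $0<\eps\le1/8$. There is a distribution $\rho$ on $X$ such that $|\E_\rho\sigma_i|\ge\eps$ for every $i$, and
\[
D(\rho\|\mu)\le2000\,m\,\eps^{3/2}\log_2(1/\eps).
\]
\end{lemma}

\begin{lemma}\label{lem:odd}
Let $P$ be a distribution on a finite set $\Omega$. Let $a_1,\dots,a_m$ be functions on $\Omega$ whose values are odd integers in $[-s,s]$. Let $\mathcal R$ be the set of powers of two in $[1,s]$. There is a distribution $\nu$ on $\Omega$ such that $|\E_\nu a_i|\ge1/8$ for every $i$, and
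\[
D(\nu\|P)\le\sum_{i=1}^m\sum_{r\in\mathcal R}\frac4r\,P(|a_i|\le4r).
\]
\end{lemma}

\subsection{Proof of the main theorem}

We apply Lemma \ref{lem:entropy} with $\eps=4K/t\le1/8$. It gives $\rho$ with
\begin{equation}\label{eq:rho}
|\E_\rho\sigma_i|\ge\frac{4K}t\quad\text{for all }i,
\qquad
D(\rho\|\mu)\le D_0:=24000\,m\,(K/t)^{3/2}\ln(t/K).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take any family of $m$ blocks, with $m$ below the stated bound. Then $m\le t\Lambda$ and $D_0\le\Lambda/(100t)$. Let $\mu$ be uniform on $X$, and take $\rho$ from \eqref{eq:rho}.

We first remove the heavy points of $\rho$, so that a sample has no repetitions. Put
\[
\ell=\ln\frac n{8t^2},\qquad H=\{x:\rho(x)>e^\ell\mu(x)\}.
\]
Since $n\ge1000t^2$, we have $\ell-1\ge\frac12\ln(n/t^2)\ge\max\{2,\Lambda/(2K)\}$. Using $u\ln(u/v)\ge u-v$ outside $H$,
\[
D_0\ge\ell\rho(H)+\sum_{x\notin H}(\rho(x)-\mu(x))\ge(\ell-1)\rho(H).
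\]
Hence $\rho(H)\le D_0/2$ and $\rho(H)\le K/(50t)$.

Let $\rho'$ be $\rho$ conditioned on $X\setminus H$. Then
\[
|\E_{\rho'}\sigma_i|\ge|\E_\rho\sigma_i|-\rho(H)\ge\frac{3K}t,
\qquad
\max_x\rho'(x)\le\frac{2e^\ell}n=\frac1{4t^2}.
\]
Points of $H$ contribute positive terms to $D(\rho\|\mu)$, so
\[
D(\rho'\|\mu)\le\frac{D_0}{1-\rho(H)}+\ln\frac1{1-\rho(H)}\le2D_0+2\rho(H)\le3D_0.
\]

Let $E\subseteq X^t$ consist of the tuples with distinct entries that form a set $K$-split by no block. Draw $t$ independent points from $\rho'$. A repetition has probability at most $\binom t2/(4t^2)\le1/8$. For each $i$, the sum of $\sigma_i$ over the sample has mean of absolute value at least $3K$. By (F5), the probability that some such sum lies in $[-K,K]$ is at most
\[
me^{-2K^2/t}\le(t\Lambda)^{-1}\le1/4.
\]
Thus $(\rho')^{\otimes t}(E)\ge1/2$. By (F1) and (F3),
\[
\mu^{\otimes t}(E)\ge\tfrac14e^{-6tD_0}\ge\tfrac14e^{-0.06\Lambda}>e^{-\Lambda}=\delta.
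\]
The last inequality holds because the hypotheses force $\Lambda\ge K\ge10$.

Given that its entries are distinct, a uniform tuple yields a uniform $t$-set. So the fraction of $t$-sets that no block $K$-splits is at least $\mu^{\otimes t}(E)>\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:first}]
Let $\mu$ be the law of a column, regarded as a point of $\{-1,1\}^m$, and let $\sigma_i$ be the $i$th coordinate. Take $\rho$ from \eqref{eq:rho}. Let $E$ be the event that every coordinate of the sum of $t$ columns exceeds $K$ in absolute value.

By (F5), $\rho^{\otimes t}(E)\ge1-me^{-2K^2/t}\ge1/2$. By (F1) and (F3), each $t$-set is missed with probability at least $\frac14e^{-2tD_0}$. The hypothesis, with $t\ge32$ and $n\ge2t$, now gives
\[
e^{2tD_0}\ge\frac1{4n}\binom nt\ge\frac{(n/t)^{t-1}}{4t}\ge(n/t)^{t/2}.
\]
Hence $D_0\ge\frac14\ln(n/t)$, which implies the claim.
\end{proof}

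\subsection{Proof of Lemma \ref{lem:entropy}}

Let $s$ be the largest odd integer not exceeding $1/(8\eps)$. Then $s>1/(24\eps)$. On $\Omega=X^s$, take $P=\mu^{\otimes s}$ and
\[
a_i(x_1,\dots,x_s)=\sum_{j=1}^s\sigma_i(x_j).
\]
These functions take odd values in $[-s,s]$.

We claim that $P(|a_i|\le4r)\le4r/\sqrt s$ for every $r\in\mathcal R$. This is trivial if $4r\ge\sqrt s$. Otherwise $s>16$, and so $4r<s/2$. The variable $(a_i+s)/2$ is binomial with $s$ trials. Each of the $4r$ odd values in $[-4r,4r]$ corresponds to a number of successes $j\in(s/4,3s/4)$. By (F4), it has probability at most $\sqrt{16/(6\pi s)}<1/\sqrt s$. This proves the claim.

Since $|\mathcal R|\le\log_2(2s)$, Lemma \ref{lem:odd} gives $\nu$ with $|\E_\nu a_i|\ge1/8$ for all $i$, and
\[
D(\nu\|P)\le16\,m\,s^{-1/2}\log_2(2s).
\]
Let $\rho$ be the average of the $s$ marginals of $\nu$. Then $|\E_\rho\sigma_i|=|\E_\nu a_i|/s\ge1/(8s)\ge\eps$. By convexity and (F1),
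\[
D(\rho\|\mu)\le\frac{D(\nu\|P)}s\le16\,m\,s^{-3/2}\log_2(2s)\le2000\,m\,\eps^{3/2}\log_2(1/\eps).
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:odd}}

We may assume that $P$ has full support. For a distribution $\nu$ on $\Omega$, define
\[
U_{i,r}(\nu)=\min\Bigl\{\frac{\E_\nu|a_i|-|\E_\nu a_i|}{r^2},\ \frac{4\,\nu(|a_i|\le4r)}r\Bigr\},
\qquad
\Phi(\nu)=D(\nu\|P)+\sum_{i=1}^m\sum_{r\in\mathcal R}U_{i,r}(\nu).
\]
Each $U_{i,r}$ is nonnegative and continuous. It is also concave in $\nu$, being the minimum of a concave function and a linear one.

By compactness, $\Phi$ has a minimizer $\nu$. Then $D(\nu\|P)\le\Phi(\nu)\le\Phi(P)$, and $\Phi(P)$ is at most the bound in the lemma. It remains to check the means.

Suppose that $b=\E_\nu a_i$ satisfies $|b|<1/8$ for some $i$. Put $A=\E_\nu|a_i|$. Since $a_i$ is odd, $1\le A\le s$. Choose $r\in\mathcal R$ with $r\le A<2r$. Markov's inequality gives $\nu(|a_i|\le4r)>1/2$. So the second entry in the definition of $U_{i,r}(\nu)$ exceeds $2/r$, while the first is below $2/r$. Therefore
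\begin{equation}\label{eq:before}
U_{i,r}(\nu)=\frac{A-|b|}{r^2}>\frac{A-1/8}{r^2}.
\end{equation}

Let $g=\operatorname{sign}(a_i)$, and define
\[
\nu_\pm=\Bigl(1\pm\frac{g-\E_\nu g}{2r}\Bigr)\nu.
\]
Since $|g-\E_\nu g|\le2$, these are probability distributions, and their average is $\nu$. We compare each part of $\Phi$ at $\nu$ with its average over $\nu_+$ and $\nu_-$.

\emph{The entropy.} By (F2) and $\operatorname{Var}_\nu g\le1$,
\[
\frac12\sum_\pm D(\nu_\pm\|P)-D(\nu\|P)=\frac12\sum_\pm D(\nu_\pm\|\nu)\le\frac1{4r^2}.
\]

\emph{The penalty $U_{i,r}$.} We have $\E_{\nu_\pm}a_i=b\pm d$, where
\[
d=\frac{A-b\,\E_\nu g}{2r}\ge\frac{r-1/8}{2r}\ge\frac7{16}.
\]
The average of $\E_{\nu_\pm}|a_i|$ is $A$, and the average of $|b\pm d|$ is at least $d$. Bounding the minimum by its first entry gives
\[
\frac12\sum_\pm U_{i,r}(\nu_\pm)\le\frac{A-7/16}{r^2}.
\]
By \eqref{eq:before}, this penalty drops on average by more than $5/(16r^2)$.

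\emph{The other penalties.} By concavity, none of them rises on average.

Adding the three estimates,
\[
\frac{\Phi(\nu_+)+\Phi(\nu_-)}2<\Phi(\nu)+\frac1{4r^2}-\frac5{16r^2}<\Phi(\nu).
\]
This contradicts the choice of $\nu$. \qed

\section{Proofs of Theorems \ref{thm:upper} and \ref{thm:gt}}

\subsection{Random chains}

\begin{definition}[chain]
Let $1\le\gamma\le K\le t/4$, with $K$ an integer. Put
\[
h=\frac{K}{e^8t},\qquad R=\frac Kt+2\sqrt{\frac\gamma t},\qquad
T=\bigl\{\tau\in\tfrac12+h\mathbb Z:\ |\tau-\tfrac12|\le R\bigr\}.
\]
Give the points $x\in X$ independent uniform labels $u_x\in[0,1]$. A \emph{$(K,\gamma)$-chain} is the family of blocks $B_\tau=\{x:u_x\le\tau\}$ for $\tau\in T$.
\end{definition}

A chain has at most $1+2R/h=O(1+\sqrt{\gamma t}/K)$ blocks.

\begin{lemma}\label{lem:chain}
Fix a $t$-set $Y$ and a set $I$ of $K$ consecutive integers in $[t/2-K,\,t/2+K]$. With probability at least $1-e^{-6\gamma}$, some block of a $(K,\gamma)$-chain satisfies $|Y\cap B_\tau|\in I$.
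\end{lemma}

\begin{proof}
Write $I=\{j,\dots,j+K-1\}$, so that $1\le j$ and $j+K\le t$. Let $v_1<\dots<v_t$ be the labels of $Y$, which are almost surely distinct. Then $|Y\cap B_\tau|\in I$ exactly when $\tau\in[v_j,v_{j+K})$. This interval meets $T$ unless
\[
v_j<\tfrac12-R,\qquad\text{or}\qquad v_{j+K}>\tfrac12+R,\qquad\text{or}\qquad v_{j+K}-v_j<h.
\]

Each of the first two events makes a binomial variable with $t$ trials deviate from its mean by at least $Rt-K=2\sqrt{\gamma t}$ in a given direction. By (F5), each has probability at most $e^{-8\gamma}$.

The spacings of a uniform sample are exchangeable, so $v_{j+K}-v_j$ has the law of $v_K$. The third event therefore has probability at most
\[
\binom tKh^K\le(eth/K)^K=e^{-7K}.
\]
Finally, $2e^{-8\gamma}+e^{-7K}\le e^{-6\gamma}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Let $I$ consist of $K$ consecutive integers in $[(t-K)/2,(t+K)/2]$. A block with $|Y\cap B|\in I$ $K$-splits $Y$. Take $\lceil\ln(1/\delta)/K\rceil$ independent $(K,K)$-chains, each with $O(\sqrt{t/K})$ blocks. By Lemma \ref{lem:chain}, each $t$-set is missed with probability at most $\delta$. So some outcome misses at most a fraction $\delta$ of the $t$-sets.

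For the second statement, use $\delta=(en/t)^{-t}<1/\binom nt$. \qed

\subsection{Proof of Theorem \ref{thm:gt}}

Fix $\kappa\in\{k,2k,4k,\dots\}$ with $\kappa\le t$. We build tests separating all pairs of $t$-sets with $\kappa\le|Y\setminus Y'|<2\kappa$. Take $r$ independent $(K,\gamma)$-chains, where
\[
K=\lceil\sqrt\kappa/8\rceil,\qquad\gamma=\min\{K,t/\kappa\},\qquad r=\lceil1000\,(t/\gamma)\ln n\rceil.
\]
Note that $r\ge1000\kappa\ln n$ and $R=O(t^{-1/4})$. In particular, we may assume that $R\le1/4$.

Put $w=\lceil t/2\rceil$. Call a chain \emph{close for $Y$} if one of its blocks has $w-K\le|Y\cap B_\tau|\le w-1$. For disjoint sets $A,A'$ of equal size $\ell\in[\kappa,2\kappa)$, put
\[
G(\tau)=|A'\cap B_\tau|-|A\cap B_\tau|.
\]
Call a chain \emph{wide for $(A,A')$} if $G(\tau)\ge K$ for all $\tau\in T$.

Suppose that a chain is close for $Y$ and wide for $(Y\setminus Y',\,Y'\setminus Y)$. Then one of its tests is negative on $Y$ and positive on $Y'$. We show that such a chain can be guaranteed for all pairs at once.

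\emph{Few chains fail to be close.} By Lemma \ref{lem:chain} and the Chernoff bound, the probability that at least $r/50$ chains are not close for a given $Y$ is at most
\[
(50e\cdot e^{-6\gamma})^{r/50}\le e^{-\gamma r/50}\le n^{-20t}.
\]

\emph{Many chains are wide.} For a uniform label $u$, the process $(\mathbf 1[u\le\tau]-\tau)/(1-\tau)$ is a martingale in $\tau$, with mean zero and variance $\tau/(1-\tau)$. Since $|A|=|A'|$, the process $N(\tau)=G(\tau)/(1-\tau)$ is a signed sum of $2\ell$ independent such martingales.

The value $N(1/2)$ is a sum of $2\ell$ independent uniform signs. Its second moment is $2\ell$, and its fourth moment is at most $3(2\ell)^2$. The Paley--Zygmund inequality and symmetry give
\[
\Pr\bigl(N(1/2)\ge\sqrt\ell\bigr)\ge1/24.
\]
Let $\tau_0$ and $\tau_1$ be the extreme points of $T$. Then $\E(N(\tau_1)-N(\tau_0))^2\le64\ell R$. By the maximal inequality for martingales,
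\[
\Pr\Bigl(\max_{\tau\in T}|N(\tau)-N(\tau_0)|>\sqrt\ell/4\Bigr)\le1024R.
\]
So for large $t$, with probability at least $1/25$, we have $N(\tau)\ge\sqrt\ell/2$ throughout $T$. In that case $G(\tau)\ge\sqrt\ell/8$. As $G(\tau)$ is an integer, the chain is wide.

By the Chernoff bound, fewer than $r/50$ chains are wide for a given $(A,A')$ with probability at most $e^{-r/200}\le n^{-5\kappa}$.

\emph{Combining the two.} There are at most $n^t$ sets $Y$ and at most $n^{4\kappa}$ pairs $(A,A')$. By a union bound, some outcome has fewer than $r/50$ chains that are not close for each $Y$, and at least $r/50$ wide chains for each $(A,A')$. This outcome separates all the required pairs.

The number of tests is
\[
O\Bigl(\Bigl(\frac t\gamma+\frac{t^{3/2}}{K\sqrt\gamma}\Bigr)\log n\Bigr)
=O\bigl((t+t^{3/2}\kappa^{-3/4})\log n\bigr),
\]
as one checks separately for $\gamma=K$ and $\gamma=t/\kappa$. Summing over the $O(\log t)$ values of $\kappa$ proves the theorem. \qed

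\section{Conclusion}

With a tolerance, independent blocks are polynomially wasteful, and $O(t\log(en/t))$ blocks split every $t$-set to within $t^{1/3}$. In the range of Theorem \ref{thm:lower}, the chain construction is optimal up to a factor $O(\log(t/K))$ among all families. It follows that the exponent $3/2$ in Lemma \ref{lem:entropy} cannot be raised. These results suggest that the answer for exact splitting and large $n$ is also $t^{3/2}$, but they do not prove it.

Two steps are missing. To reach $\delta=0$, one would need a version of Lemma \ref{lem:entropy} that bounds $\max_x\ln(\rho(x)/\mu(x))$ and not only its average. Some restriction is then necessary, since cyclic intervals give a system with $O(n/K)$ blocks. To reach $K=1$, one would need to round $\rho$ to a set without the error of order $\sqrt t$ caused by independent sampling.

\end{document}
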